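\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\no}{\noindent}
\newcommand{\pf}{\no{\bf Proof.} }
\newcommand{\ef}{\hfill$\blacksquare$\vskip 3mm}

\begin{document}
\title{Water waves with surface tension in a corner domain:\\
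a short proof of the a priori estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ming and Wang proved an a priori estimate for two-dimensional
capillary-gravity waves that meet a beach at an angle less than $\pi/6$.
We give a short self-contained proof, for the same energy and the same
dissipation. The energy inequality comes from Green's formula and one scalar
equation for the tangent angle. The elliptic estimates in the corner come from
an integration by parts and a barrier. No singularity decomposition is used,
and no commutator with an elliptic solution operator has to be estimated.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns an ideal irrotational fluid which occupies, at time $t$,
the unbounded corner domain
\[
\Om_t=\{(x,z)\,|\,x>c(t),\ b(x)<z<\eta(t,x)\}.
\]
The free surface $\G_t=\{z=\eta\}$ tends to the level $z=0$ at infinity. It
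meets the bottom $\G_b=\{z=b\}$ only at the contact point $X_c$, with abscissa
$c(t)$, where the two curves make the angle $\om(t)$. The function $b$ is
smooth, affine near $c(0)$, and equal to a negative constant for large $x$.
With $D_t=\p_t+v\cdot\na$, the velocity $v$ and the pressure $P$ satisfy
\[
\mbox{(WW)}\qquad\left\{\begin{array}{l}
D_tv=-\na P-ge_z,\quad \dv v=0,\quad \operatorname{curl}v=0
   \qquad\hbox{in }\Om_t,\\
P|_{\G_t}=\sigma\kappa,\qquad D_t\hbox{ is tangent to }\bigcup_t\G_t,\\
v\cdot n_b|_{\G_b}=0,\\
\beta_cv_c=\sigma(\cos\om_s-\cos\om)\qquad\hbox{at }X_c.
\end{array}\right.
\]
Here $\kappa$ is the curvature of $\G_t$, $v_c$ is the speed of $X_c$ up the
beach, and $\sigma>0$, $\beta_c>0$, $g$, $\om_s$ are constants. The last line
is the contact law of W. Ren and W. E \cite{RE}.

\medskip
Let us first recall the case without contact points. Local well-posedness for
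gravity waves with large data is due to S. Wu \cite{Wu} in infinite depth and
to D. Lannes \cite{La} in finite depth. Surface tension is treated, among
others, by D. Ambrose and N. Masmoudi \cite{AM}, D. Coutand and S. Shkoller
\cite{CS}, and J. Shatah and C. Zeng \cite{SZ}. The unknown $J$ used below was
introduced in \cite{SZ}.

For domains with corners and no surface tension, a priori estimates were
obtained by R. Kinsey and S. Wu \cite{KW}, T. de Poyferr\'e \cite{Po} and
M. Ming \cite{M}. The estimate for (WW) with $\om<\pi/6$ is the main theorem of
M. Ming and C. Wang \cite{MW1}, and it rests on their analysis of corner
singularities in \cite{MW0}. In bounded domains they later proved local
well-posedness for angles less than $\pi/16$ \cite{MW2} and, with a modified
energy and singularity decompositions, for acute angles \cite{MW3}. J. Huang,
S. Li and C. Wang \cite{HLW} have extended this approach to compressible
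fluids. Our aim is to simplify the proof in \cite{MW1}, not to enlarge the range
of angles.

\medskip
To state the result, let $h$ and $P_{J,v}$ be the $H^1(\Om_t)$ solutions of
\begin{equation}\label{hP}
\begin{array}{lll}
\Delta h=0, & h|_{\G_t}=\kappa, & \p_{n_b}h|_{\G_b}=0,\\[1mm]
\Delta P_{J,v}=-\tr(\na J\na v),\quad & P_{J,v}|_{\G_t}=0,\quad &
\p_{n_b}P_{J,v}|_{\G_b}=J\cdot\na_vn_b,
\end{array}
\end{equation}
where $J=\na h$. Put $\cD_tJ=D_tJ+\na P_{J,v}$, let $J^\perp$ be the normal
component of $J$ on $\G_t$, and let $s$ be the arclength. The energy and the
dissipation of \cite{MW1} are
\[
E(t)=\|\p_sJ^\perp\|^2_{L^2(\G_t)}+\|\cD_tJ\|^2_{L^2(\Om_t)}
+\|\G_t\|^2_{H^{5/2}}+\|v\|^2_{L^2(\Om_t)},\qquad
F(t)=\big|(\sin\om)\,\p_sJ^\perp|_{X_c}\big|^2,
\]
where $\|\G_t\|_{H^m}=\|\eta(t,c(t)+\cdot)\|_{H^m(\R_+)}$. We write $E_\sigma$
for $E$ with its first term multiplied by $\sigma$.

Solutions are taken continuous in time with values in $H^4\times H^3(\Om_t)$.
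This means that $\eta(t,c(t)+\cdot)$ belongs to $C([0,T];H^4(\R_+))$, that $v$
is the restriction of a field in $C([0,T];H^3(\R^2))$, and that
$\na(P+ge_z\cdot X)\in L^2(\Om_t)$, with $X=(x,z)$. We call a domain
{\it $\delta$-admissible} if
\begin{equation}\label{adm}
\eta-b\ge\delta\min(x-c,1),\qquad \delta\le\om\le\frac\pi6-\delta,\qquad
b\hbox{ is affine on }[c-\delta,c+\delta].
\end{equation}
An initial domain with $\om(0)\in(0,\pi/6)$ satisfies this for all small
$\delta>0$.

\begin{theorem}\label{main}
Let $(\G_t,v)\in H^4\times H^3(\Om_t)$ solve {\rm(WW)} on $[0,T]$ with
$\om(0)\in(0,\pi/6)$, and fix $\delta$ so that $\Om_0$ is
$2\delta$-admissible. There are a polynomial $\cP$ with positive coefficients,
depending only on $\sigma,\beta_c,g,\G_b,\delta$, and a time $T_*>0$, depending
only on these and on $E(0)$, such that for $0\le t\le T_0=\min(T,T_*)$
\begin{equation}\label{est1}
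E_\sigma(t)+\frac{\sigma^2}{\beta_c}\int_0^tF\,dt'
\le E_\sigma(0)+\int_0^t\cP(E)\,dt'.
\end{equation}
In particular, with $C_0=C_0(\sigma,\beta_c)$,
\begin{equation}\label{est2}
\sup_{0\le t\le T_0}E(t)+\int_0^{T_0}F\,dt
\le C_0E(0)+\int_0^{T_0}\cP(E)\,dt.
\end{equation}
One may take $C_0=1$ if the constant term of $\cP$ is also allowed to depend on
$E(0)$ and $T_0$.
\end{theorem}

\begin{rmk}
In \cite{MW1} the estimate is printed as \eqref{est2} with $C_0=1$ and with no
mention of $\delta$. The proof there (Section 7.3 of the arXiv version) leads
to an inequality of the form \eqref{est1}. Its weights depend on $\sigma$ and
$\beta_c$, and its polynomial absorbs a lower bound for $\sin\om$ taken from
the initial data. The weights are dropped in the last step. We have kept these
dependences visible, and we do not claim $C_0=1$ together with a polynomial
independent of the data.
\end{rmk}

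\begin{rmk}
At a fixed time $\p_sJ^\perp$ is only in $L^2(\G_t)$. Its trace at $X_c$ exists
as a distribution in $t$ (Section \ref{sec:contact}), and the theorem asserts
that this trace is square integrable. The proof uses no regularity beyond that
stated.
\end{rmk}

The proof is shorter than that of \cite{MW1} for three reasons.

First, we never derive an evolution equation for $\cD_tJ$ in $\Om_t$. This field
is divergence free, tangent to the bottom, and a gradient up to one explicit
term. Green's formula therefore turns the derivative of its $L^2$ norm directly
into an integral over $\G_t$. This removes the commutators with the harmonic
extension and with $\Delta^{-1}$, the remainders they generate, and the spaces
$\tilde H^{\pm1/2}(\G_b)$ needed to bound them.

Second, the equation on the surface and the condition at $X_c$ both follow from
one identity for the tangent angle. At $X_c$ the gradient of the lower-order
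pressure is an explicit function of $\om$, so no elliptic estimate for its time
derivative is needed.

Third, a single elliptic estimate suffices, and we prove it directly. It also
controls $v$ and $J$, through their stream functions, so no oblique boundary
problem appears.

The tools themselves are known. The tangent angle is used as an unknown in
\cite{HLS,AM}. Transporting divergence-free fields by the flow, so that time
derivatives respect the constraint, is a device of H. Lindblad \cite{Li}.
Lemma \ref{lem:CR} is a first-order version of the integration by parts behind
P. Grisvard's $H^2$ inequality on polygons \cite[Chapter 4]{Gr}. Barriers at a
corner of small angle go back at least to A. Azzam and E. Kreyszig \cite{AK}.
The averaging in Section \ref{sec:energy} is the usual Friedrichs argument.

\medskip
\no{\bf Organization of this paper.} Notation is fixed in Section 2. Section 3
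proves the elliptic estimate. Section 4 derives the identities satisfied by
$J$, and Section 5 proves Theorem \ref{main}.

\section{Notations}

\no- We identify $\R^2$ with $\mathbb C$ and put
$\p=\frac12(\p_x-i\p_z)$, $\bar\p=\frac12(\p_x+i\p_z)$. A dot denotes the real
inner product, $\na v$ the Jacobian matrix of $v$, and a star the transpose.

\no- On $\G_t$ the arclength $s$ starts at $X_c$. The unit tangent is
$\tau=e^{i\theta}$, the outward normal is $n=i\tau$, and $\kappa=-\theta_s$.
Thus $\tau_s=-\kappa n$ and $n_s=\kappa\tau$.

\no- On $\G_b$ the unit tangent $\tau_b=e^{i\theta_b}$ also points away from
$X_c$, and $n_b=-i\tau_b$. At $X_c$ we have $\om=\theta-\theta_b$ and
$v_c=-v\cdot\tau_b$.

\no- $\cP$ is a polynomial as in Theorem \ref{main}, which may change from line
to line. We write $a_1\lesssim a_2$ for $a_1\le\cP(M)a_2$. In Section 3, $M$ is
a stated norm of the surface. In Section 5, $M=E$.

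\no- A $\delta$-admissible domain is uniformly Lipschitz and has bounded depth.
We use freely the extension theorem \cite[Chapter VI]{St} and the usual trace,
embedding, product and interpolation inequalities. We also use the Poincar\'e
inequality
$\|u\|_{L^2(\Om_t)}\lesssim\|\na u\|_{L^2(\Om_t)}+\|u\|_{L^2(\G_t)}$, obtained
by integrating on vertical segments, and its analogue for $\G_b$. The constants
are polynomial in $\|\G_t\|_{H^{5/2}}$, or in $\|\G_t\|_{H^m}$ when a boundary
space of order $m>5/2$ occurs.

\no- From elliptic theory we quote only the $H^k$ and Schauder estimates for the
Dirichlet and Neumann problems near a {\it smooth} piece of boundary
\cite{ADN}.

\section{Elliptic estimates in the corner domain}

In this section $\Om=\Om_t$ is a fixed $\delta$-admissible domain with
$\eta\in H^4$, and $M=\|\G_t\|_{H^{5/2}}$ unless stated otherwise. The function
$\lambda=(z-b)/(\eta-b)$ equals $1$ on $\G_t$ and $0$ on $\G_b$, and
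$|\na\lambda|\lesssim1/\min(x-c,1)$.

\begin{lemma}\label{lem:CR}
Let $k\in\{1,2,3\}$, $\iota\in\{1,i\}$ and $w\in H^1(\Om;\mathbb C)$. Then
\[
\|w\|_{H^1}\lesssim\|\bar\p w\|_{L^2}+\|w\|_{L^2}+N,\qquad
N=\|\re(\tau^kw)\|_{H^{1/2}(\G_t)}+\|\re(\iota\tau_b^kw)\|_{H^{1/2}(\G_b)}.
\]
\end{lemma}

\pf We rotate $w$ so that both boundary conditions have constant coefficients.
Regard $\theta$ and $\theta_b$ as functions of $x$ and put
\[
\vartheta=\lambda\theta+(1-\lambda)(\theta_b+\om),\qquad W=e^{ik\vartheta}w.
\]
Since $\theta'\in H^{1/2}\subset L^4$, we have
$|\theta-\theta_b-\om|\lesssim\min(x-c,1)^{3/4}$. Hence
$|\na\vartheta|\lesssim|\theta'|+\min(x-c,1)^{-1/4}$, which is bounded in
$L^4(\Om)+L^\infty(\Om)$, and
\begin{equation}\label{rot}
\|w\na\vartheta\|_{L^2}\lesssim\|w\|_{L^2}^{1/2}\|w\|_{H^1}^{1/2}.
\end{equation}

Let $W_1=\re W$ and $W_2=\re(\iota e^{-ik\om}W)$. The traces of $W_1$ on $\G_t$
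and of $W_2$ on $\G_b$ are the two functions appearing in $N$. Extend these
traces to $W_1^0,W_2^0\in H^1(\Om)$ with norms $\lesssim N$. Then
\[
\int_\Om d(W_1-W_1^0)\wedge d(W_2-W_2^0)=0,
\]
because the first function vanishes on $\G_t$ and the second on $\G_b$. For
smooth functions this is Stokes' formula. In general, Hardy's inequality on
vertical segments allows us to cut off each function near its arc, and then to
approximate it by smooth functions of bounded support.

Now $dW_1\wedge dW_2=-\im(\iota e^{-ik\om})\det\na W\,dx\wedge dz$, and
$|\im(\iota e^{-ik\om})|\ge\sin\delta$ by \eqref{adm}. Integrating the identity
$|\na W|^2=4|\bar\p W|^2+2\det\na W$, we find
\[
\|\na W\|_{L^2}^2\lesssim\|\bar\p W\|^2_{L^2}+N\|\na W\|_{L^2}+N^2.
\]
The lemma follows from \eqref{rot} and Young's inequality.
\ef

Consider next the system
\begin{equation}\label{ell}
\Delta u=G\quad\hbox{in }\Om,\qquad u|_{\G_t}=f,\qquad\hbox{with}\quad
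\hbox{(N)}\ \ \p_{n_b}u|_{\G_b}=q\quad\hbox{or}\quad\hbox{(D)}\ \ u|_{\G_b}=0.
\end{equation}
In case (D) we assume $f(X_c)=0$ and set $q=0$.

\begin{proposition}\label{prop:ell}
For $m\in\{2,\frac52,3,4\}$, the $H^1$ solution of \eqref{ell} satisfies
\[
\|u\|_{H^m(\Om)}\lesssim N_m:=\|G\|_{H^{m-2}(\Om)}+\|f\|_{H^{m-1/2}(\G_t)}
+\|q\|_{H^{m-3/2}(\G_b)}
\]
whenever $N_m<\infty$. For $m=4$ we take $M=\|\G_t\|_{H^{7/2}}$.
\end{proposition}

\pf Lift the Dirichlet data by $f(x)$ in case (N) and by $\lambda f(x)$ in case
(D). The Lax--Milgram theorem gives a unique solution, with
$\|u\|_{H^1}\lesssim N_2$.

\medskip
\no Step 1: the estimate when $m=k+1$ is an integer and $u\in H^m$.
On either arc, writing $\tau=e^{i\theta}$ for its tangent, put
$w_l=\tau^l\p^lu$. Since $\p_s=\tau\p+\bar\tau\bar\p$ and $4\p\bar\p u=G$,
\[
w_{l+1}=\p_sw_l-il\theta_sw_l-\tfrac14\tau^{l-1}\p^{l-1}G,\qquad 1\le l<k.
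\]
It follows that on both arcs
\[
\|w_k-\p_s^{k-1}w_1\|_{H^{1/2}}\lesssim N_m+\|u\|_{H^{m-1/2}(\Om)}.
\]
Indeed, for $k=2$ the only term without $G$ is $\theta_sw_1$, a product of
functions in $H^{1/2}$ and $H^1$. For $k=3$ these terms are $\theta_sw_2$ and
$\p_s(\theta_sw_1)$, with $\theta_s,w_1\in H^{3/2}$ and $w_2\in H^{1/2}$.

On $\G_t$ we have $2\re w_1=f_s$. On $\G_b$ we have $2\re(\iota w_1)=-q$, with
$\iota=i$ in case (N) and $\iota=1$ in case (D). Apply Lemma \ref{lem:CR} to
$w=\p^ku$, for which $4\bar\p w=\p^{k-1}G$. Every derivative of $u$ of order $k$
is a linear combination of $w$, $\bar w$ and derivatives of $G$ of order $k-2$.
Hence $\|u\|_{H^m}\lesssim N_m+\|u\|_{H^{m-1/2}}$, and the last term is removed
by interpolation with $H^1$.

\medskip
\no Step 2: if $\eta,G,f,q$ are smooth with bounded support, then $u\in H^4$.
Away from $X_c$ this is classical. Take polar coordinates $(\rho,\phi)$ at
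$X_c$, with the bottom at $\phi=0$. There is a polynomial $\Pi$ of degree at
most $3$ such that $u_1=u-\Pi$ satisfies, near $X_c$,
\[
\Delta u_1=O(\rho^2),\qquad u_1|_{\G_t}=O(\rho^4),\qquad
\hbox{(N)}\ \ \p_{n_b}u_1|_{\G_b}=O(\rho^3)\quad\hbox{or}\quad
\hbox{(D)}\ \ u_1|_{\G_b}=0.
\]
In fact these are $3+4+3$ linear conditions on $10$ coefficients. If a nonzero
$\Pi$ solved the homogeneous conditions, its lowest homogeneous part would be a
multiple of $\rho^d\cos d\phi$ in case (N), or of $\rho^d\sin d\phi$ with
$d\ge1$ in case (D), and it would vanish at $\phi=\om$. This is impossible,
since $d\om<\pi/2$ for $d\le3$.

As $3\om<\pi/2$, we can choose $3<\nu<\nu'<4$ and $\gamma>0$ with
$\nu'\om+\gamma<\pi/2$. For small $\rho$ the function
$\Psi=\rho^\nu\cos(\nu'\phi+\gamma)$ is comparable to $\rho^\nu$ in $\Om$, and
\[
-\Delta\Psi=(\nu'^2-\nu^2)\rho^{-2}\Psi,\qquad
\p_{n_b}\Psi|_{\G_b}=\nu'\rho^{\nu-1}\sin\gamma.
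\]
Fix a small $\rho_0$, and take $C$ so large that $C\Psi$ dominates the data of
$\pm u_1$ in $\Om\cap\{\rho<\rho_0\}$, including the values on $\rho=\rho_0$.
Testing with $(\pm u_1-C\Psi)_+$ gives $|u_1|\le C\Psi$ there. Schauder
estimates on the rescaled annuli $\rho\sim2^{-l}$, in which the two boundary
arcs stay apart, now give $|\na^ku_1|\le C'\rho^{\nu-k}$ for $k\le4$. Since
$\nu>3$, these derivatives are square integrable.

\medskip
\no Step 3: conclusion. Let $m$ be an integer. Extend $G$ to $\R^2$ and regard
$f,q$ as functions of $x$. Approximate $\eta,G,f,q$ in their norms by smooth
functions of bounded support, keeping $\eta(c)$ and $f(c)$ fixed. The
approximate domains are eventually $\delta/2$-admissible. By Steps 1 and 2 the
approximate solutions have extensions to $\R^2$ obeying the desired $H^m$
bound. A weak limit solves \eqref{ell} in $\Om$, so it equals $u$ there.

For $m=5/2$ interpolate the solution operator between $m=2$ and $m=3$. In case
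(D), first compose it with the projection $f\mapsto f-f(X_c)e^{-s}$.
\ef

\begin{corollary}\label{cor:field}
Let $w$ be a divergence-free and curl-free field, tangent to $\G_b$. If
$w\in H^{3/2}(\Om)$, respectively $w\in H^3(\Om)$, then
\[
\|w\|_{H^{3/2}}\lesssim\|\p_s(w\cdot n)\|_{L^2(\G_t)}+\|w\|_{L^2},\qquad
\|w\|_{H^3}\lesssim\|\p_s^2(w\cdot n)\|_{H^{1/2}(\G_t)}+\|w\|_{L^2}.
\]
In the second inequality $M=\|\G_t\|_{H^{7/2}}$.
\end{corollary}

\pf Write $w=i\na\psi$ with $\psi$ harmonic and $\psi|_{\G_b}=0$. Then
$\psi_s=w\cdot n$ on $\G_t$, and
$\|\psi\|_{L^2(\Om)}+\|\psi\|_{L^2(\G_t)}\lesssim\|w\|_{L^2}$ by integration on
vertical segments. So the two right sides control $\psi$ in $H^2(\G_t)$ and in
$H^{7/2}(\G_t)$. Apply case (D) with $m=5/2$ and $m=4$.
\ef

\section{Formulation for $J$}

In this section $\Om_t$ is $\delta$-admissible for $t$ in a closed interval.

\subsection{Computations on the surface}\label{sec:surf}

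Fix a time $t_0$, and let $\Phi(t,Y)$, $Y\in\Om_{t_0}$, be the flow of $v$ with
$\Phi(t_0,Y)=Y$. It preserves area and each of the two boundary arcs, so $X_c$
is a fluid particle. Moreover $\Phi-\mathrm{id}\in C^1_tH^3$. Regularity in time
always refers to the variables $(t,Y)$, in which $D_t=\p_t$. We put
$B=\na_Y\Phi$ and $A=B^*B$.

Let $\xi$ be the arclength on $\G_{t_0}$. Then $\Phi_\xi=\ell e^{i\theta}$ and
$\p_s=\ell^{-1}\p_\xi$, which defines $\ell$. Write
\[
a=D_tv,\qquad v_s=\alpha\tau+\mu n.
\]
Differentiating $\log\Phi_\xi=\log\ell+i\theta$ in time gives
$\Phi_{t\xi}/\Phi_\xi=\alpha+i\mu$. Since $\ell\kappa=-\theta_\xi$, we get
\begin{equation}\label{kin1}
D_t\ell=\alpha\ell,\qquad D_t\theta=\mu,\qquad D_t\kappa=-\mu_s-\alpha\kappa.
\end{equation}
In particular $\kappa\in C_tH^2\cap C^1_tH^{1/2}$.

Split the pressure as $P+gz=\sigma h+p$. Then (WW) gives
\begin{equation}\label{p}
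a=-\sigma J-\na p,\qquad \Delta p=-\tr\big((\na v)^2\big),\qquad
p|_{\G_t}=g\eta,\qquad \p_{n_b}p|_{\G_b}=v\cdot\na_vn_b.
\end{equation}
By Proposition \ref{prop:ell}, $h$ and $P_{J,v}$ are bounded in $H^{5/2}$ and
$p$ is bounded in $H^4$. In the variable $Y$ the Laplacian becomes
$\dv_Y(A^{-1}\na_Y)$, with $A-\mathrm{Id}\in C^1_tH^2$. The mixed problem is
thus given by invertible operators which are continuous in $t$ on $H^{5/2}$
and, in variational form, $C^1$ in $t$ on $H^1$. Therefore $h$, $P_{J,v}$, $p$
belong to $C_tH^{5/2}$, and $h\in C^1_tH^1$. It follows that $E$ is continuous
and that $a\in C_tH^{3/2}(\Om_t)$.

We may now differentiate $\Phi_{t\xi}/\Phi_\xi$ once more. This gives
$D_t(\alpha+i\mu)=a_s\bar\tau-(\alpha+i\mu)^2$, that is,
\begin{equation}\label{kin2}
D_t\mu=a_s\cdot n-2\alpha\mu,\qquad D_t^2\ell=(a_s\cdot\tau+\mu^2)\ell.
\end{equation}

\subsection{Equations for $J$}

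Our unknowns are
\[
V=\cD_tJ\in C_tL^2(\Om_t),\qquad \chi=D_th+P_{J,v}\in C_tH^1(\Om_t),\qquad
j=J^\perp\in C_tH^1(\G_t),\qquad y=j_s.
\]
Their time derivatives are understood in the sense of distributions.

\begin{lemma}\label{lem:eq}
We have
\begin{equation}\label{V}
V=\na\chi-(\na v)^*J\quad\hbox{in }\Om_t,\qquad\chi=D_t\kappa\quad\hbox{on }\G_t,
\end{equation}
and, for $\varphi\in H^1(\Om_t)$ with $D_t\varphi=0$,
\begin{equation}\label{green}
\int_{\Om_t}V\cdot\na\varphi\,dX=\int_{\G_t}(D_tj+R_1)\varphi\,ds.
\end{equation}
On $\G_t$ we have
\begin{align}
D_t\mu&=-\sigma y+R_2,\label{mu}\\
\ell D_t\chi&=\sigma y_\xi+\ell R_3.\label{chi}
\end{align}
The remainders are
\begin{align*}
R_1&=\alpha j+\na_Jv\cdot n+\p_nP_{J,v},\\
R_2&=-\p_s(\p_np)-\kappa\,a\cdot\tau-2\alpha\mu,\\
R_3&=\p_s^2(\p_np)+\kappa_s\,a\cdot\tau-\kappa^2a\cdot n+2(\alpha\mu)_s
-2\alpha\chi-\kappa\mu^2.
\end{align*}
\end{lemma}

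\pf Formula \eqref{V} follows from $D_t\na h=\na D_th-(\na v)^*\na h$.
Differentiating $\int_{\Om_t}J\cdot\na\varphi=\int_{\G_t}j\varphi\,ds$ in time
gives
\[
\int_{\Om_t}(D_tJ-\na_Jv)\cdot\na\varphi\,dX
=\int_{\G_t}(D_tj+\alpha j)\varphi\,ds.
\]
By \eqref{hP}, the field $\na_Jv+\na P_{J,v}$ is divergence free. It is also
tangent to $\G_b$, where
$\na_Jv\cdot n_b=-v\cdot\na_Jn_b=-J\cdot\na_vn_b$. Adding Green's formula for
this field, we obtain \eqref{green}.

For \eqref{mu}, insert $a_s\cdot n=(a\cdot n)_s-\kappa\,a\cdot\tau$ and
$a\cdot n=-\sigma j-\p_np$ into \eqref{kin2}. Finally,
$D_t^2(\ell\kappa)=-\p_\xi D_t\mu$, so \eqref{kin1}, \eqref{kin2} and
\eqref{mu} give
\[
\ell D_t\chi=\sigma y_\xi
-\ell\big(\p_sR_2+2\alpha\chi+\kappa\,a_s\cdot\tau+\kappa\mu^2\big).
\]
Since $(\kappa\,a\cdot\tau)_s
=\kappa_s\,a\cdot\tau+\kappa\,a_s\cdot\tau-\kappa^2a\cdot n$, the two terms
$\kappa\,a_s\cdot\tau$ cancel, and \eqref{chi} follows.
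\ef

\subsection{The condition at the contact point}\label{sec:contact}

Both $\mu$ and $R_2$ are bounded in $H^1(\G_t)$. By \eqref{mu}, averages of $y$
in time therefore lie in $H^1$, and $y$ has the trace
$y|_{X_c}=\sigma^{-1}(R_2-D_t\mu)|_{X_c}$ as a distribution in $t$. This is the
trace in the definition of $F$. It is the usual one when $y$ is continuous.

\begin{lemma}\label{lem:corner}
Let $\Theta(\om)=g\sin(\om+\theta_b)/(\sigma\sin\om\cos\om)$. At $X_c$ we have
\begin{equation}\label{corner}
\frac{D_tj}{\sin^2\om}=\frac{\sigma}{\beta_c}\,y+R_4,\qquad
R_4=-\frac{R_2}{\beta_c}+\mu\Theta'(\om)+\frac{2\mu j\cos\om}{\sin^3\om}.
\end{equation}
\end{lemma}

\pf The particle $X_c$ moves on a straight line, so $a=-\dot v_c\tau_b$ and
$\dot\om=\mu$ there. The contact law gives $\beta_c\dot v_c=\sigma\mu\sin\om$.
Since $n\cdot\tau_b=-\sin\om$, we get
$a\cdot n=\sigma\beta_c^{-1}\mu\sin^2\om$.

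By \eqref{p}, the vector $\na p(X_c)$ is parallel to $\tau_b$ and satisfies
$\na p\cdot\tau=g\sin\theta$. Hence $\p_np=-g\sin\theta\tan\om$ at $X_c$. The
relation $\sigma j=-a\cdot n-\p_np$ now reads
\[
\frac{j}{\sin^2\om}=-\frac{\mu}{\beta_c}+\Theta(\om).
\]
Differentiate in time and use \eqref{mu}.
\ef

\section{A priori estimates}

\subsection{Quantities controlled by the energy}

\begin{proposition}\label{prop:bounds}
If $\Om_t$ is $\delta$-admissible, then
\[
\|\G_t\|_{H^4}+\|v\|_{H^3}+\|J\|_{H^{3/2}}+\|a\|_{H^{3/2}}+\|\chi\|_{H^1}
+\|D_tJ\|_{L^2}\le\cP(E),
\]
\[
\|R_1\|_{H^1(\G_t)}+\|R_2\|_{H^1(\G_t)}+\|R_3\|_{H^{1/2}(\G_t)}+|R_4|\le\cP(E).
\]
\end{proposition}

\pf Step 1: the surface. Dirichlet's principle and the Poincar\'e inequality
give $\|h\|_{H^1}\lesssim\|\kappa\|_{H^{1/2}}\lesssim1$. Corollary
\ref{cor:field} then gives $\|J\|_{H^{3/2}}\lesssim1$. Hence
$\|J\|_{L^\infty}\lesssim1$ and
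$\|\kappa\|_{H^2(\G_t)}\lesssim\|h\|_{H^{5/2}}\lesssim1$. Using
$\eta_{xx}=-\kappa(1+\eta_x^2)^{3/2}$ twice, we bound $\G_t$ first in $H^{7/2}$
and then in $H^4$.

\medskip
\no Step 2: the velocity. By \eqref{V} and \eqref{kin1},
\[
\|\chi\|_{H^1}\lesssim\|V\|_{L^2}+\|(\na v)^*J\|_{L^2}
+\|\mu_s+\alpha\kappa\|_{L^2(\G_t)}\lesssim1+\|v\|_{H^{5/2}}.
\]
On $\G_t$ we have $(v\cdot n)_s=\mu+\kappa\,v\cdot\tau$, and so
\[
(v\cdot n)_{ss}=-\chi-\alpha\kappa+(\kappa\,v\cdot\tau)_s.
\]
Corollary \ref{cor:field} yields $\|v\|_{H^3}\lesssim1+\|v\|_{H^{5/2}}$.
Interpolating with $\|v\|_{L^2}$, we get $\|v\|_{H^3}\lesssim1$, and then
$\|\chi\|_{H^1}\lesssim1$.

\medskip
\no Step 3: the remainders. Proposition \ref{prop:ell}, applied to \eqref{p}
and \eqref{hP}, gives $\|p\|_{H^4}+\|P_{J,v}\|_{H^{5/2}}\lesssim1$. This bounds
$a=-\sigma J-\na p$ and $D_tJ=V-\na P_{J,v}$. On $\G_t$ we now control
\[
\p_np\ \hbox{ in }H^{5/2},\qquad \kappa,\ \na v,\ \alpha,\ \mu\ \hbox{ in }H^{3/2},
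\qquad J,\ a,\ \kappa_s,\ \na P_{J,v}\ \hbox{ in }H^1,\qquad
\chi\ \hbox{ in }H^{1/2}.
\]
The bounds for $R_1,\dots,R_4$ follow, because $H^1(\G_t)$ is an algebra of
bounded functions which acts on $H^{1/2}(\G_t)$.
\ef

\subsection{Energy estimates}\label{sec:energy}

We first prove \eqref{est1} on any closed time interval on which $\Om_t$ is
$\delta$-admissible. Both sides are additive, so it is enough to treat a short
interval $I=[t_0,t_1]$. By continuity we may assume that
$1+\max_IE\le2(1+\min_IE)$, and that $B-\mathrm{Id}$ has norm at most $1/2$ in
$H^2$ and in $L^\infty$ on $I$. We work in the variables $(t,Y)$ of Section
\ref{sec:surf}. The symbol $O_Z(1)$ denotes a function bounded in the space $Z$
by $\cP(\min_IE)$, uniformly on $I$.

\medskip
\no Step 1: a linear system. Put $U=B^{-1}V$, so that
\[
\|V\|^2_{L^2(\Om_t)}=\int AU\cdot U\,dY,\qquad
\|y\|^2_{L^2(\G_t)}=\int\ell y^2\,d\xi.
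\]
Formula \eqref{V} becomes $AU=\na_Y\chi-B_t^*J$. By Proposition
\ref{prop:bounds},
\[
A_t=O_{L^\infty}(1),\qquad \ell_t=O_{H^{3/2}}(1),\qquad
(B_t^*J)_t=(\na_Ya)^*J+B_t^*D_tJ=O_{L^2}(1).
\]
Together with \eqref{green}, \eqref{chi}, the relation $j_\xi=\ell y$ and
\eqref{corner}, this gives
\begin{align}
AU_t&=\na_Y\chi_t+O_{L^2}(1),\label{s1}\\
\int U\cdot\na_Y\varphi\,dY&=\int\ell w\varphi\,d\xi\quad
\hbox{for }\varphi\in H^1(\Om_{t_0}),\qquad w=j_t+O_{H^1}(1),\label{s2}\\
\ell\chi_t&=\sigma y_\xi+O_{H^{1/2}}(1),\label{s3}\\
\ell y_t&=j_{t\xi}+O_{L^2}(1),\label{s4}\\
(\sin\om)^{-2}j_t&=\sigma\beta_c^{-1}y+O(1)\qquad\hbox{at }\xi=0.\label{s5}
\end{align}

\medskip
\no Step 2: averaging in time. For $t_0\le t\le t_1-\eps$ let
$f^\eps(t)=\eps^{-1}\int_t^{t+\eps}f$. For a coefficient $k$ which is $C^1$ in
time,
\[
(kf_t)^\eps-k\,(f^\eps)_t=\frac{k(t+\eps)-k(t)}{\eps}\,f(t+\eps)-(k_tf)^\eps.
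\]
Every variable coefficient in \eqref{s1}--\eqref{s5} occurs in a product
$kf_t$. In each case $f$ is bounded in the space of the corresponding
remainder: $U$ in $L^2$, $j$ in $H^1$, $\chi$ in $H^{1/2}$, $y$ in $L^2$, and
$j|_{\xi=0}$ in $\R$. Also $k_t$ is a bounded multiplier of that space. So
$(U^\eps,\chi^\eps,j^\eps,y^\eps)$ satisfies \eqref{s1}--\eqref{s5} as well,
with bounds independent of $\eps$.

The averages are $C^1$ in time with values in
$L^2\times H^1\times H^1\times L^2$, and $y^\eps\in H^1$ by \eqref{mu}. This
justifies the next computation, in which we omit $\eps$.

\medskip
\no Step 3: the energy inequality. By \eqref{s1}, \eqref{s2} with
$\varphi=\chi_t$, and \eqref{s3},
\[
\frac12\frac d{dt}\int AU\cdot U\,dY=\int U\cdot\na_Y\chi_t\,dY+O(1)
=\int w\,\ell\chi_t\,d\xi+O(1)=\sigma\int w\,y_\xi\,d\xi+O(1).
\]
In the last equality, the remainder $R=O_{H^{1/2}}(1)$ of \eqref{s3} contributes
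$\int wR\,d\xi=\int U\cdot\na_Y\varphi\,dY=O(1)$, where $\varphi$ is an $H^1$
extension of $R/\ell$. Write $y_c=y|_{\xi=0}$. Integrating by parts and using
\eqref{s4} and \eqref{s5}, we find
\[
\int w\,y_\xi\,d\xi=-w|_{\xi=0}\,y_c-\int w_\xi\,y\,d\xi
=-\Big(\frac\sigma{\beta_c}y_c\sin^2\om+O(1)\Big)y_c
-\frac12\frac d{dt}\int\ell y^2d\xi+O(1).
\]
Since $\sin\om\ge\sin\delta$, the term $O(1)y_c$ is absorbed by half of the
dissipation. Therefore
\[
\frac d{dt}\Big(\int AU\cdot U\,dY+\sigma\int\ell y^2d\xi\Big)
+\frac{\sigma^2}{\beta_c}\,y_c^2\sin^2\om\le\cP\big(\min_IE\big).
\]
Integrate in time and let $\eps\to0$. The averages of $U$ and $y$ converge in
$L^2$, uniformly in $t$. The traces $y_c^\eps$ are bounded in $L^2_t$, so
$y|_{X_c}\in L^2(I)$. By weak lower semicontinuity,
\begin{equation}\label{high}
\Big[\|\cD_tJ\|^2_{L^2(\Om_t)}+\sigma\|\p_sJ^\perp\|^2_{L^2(\G_t)}\Big]_{t_0}^{t_1}
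+\frac{\sigma^2}{\beta_c}\int_IF\,dt\le\int_I\cP(E)\,dt.
\end{equation}

\medskip
\no Step 4: the lower-order terms. We have
$\frac d{dt}\|v\|^2_{L^2}=2\int_{\Om_t}v\cdot a\le\cP(E)$. Moreover
$\dot c=v_1(X_c)$, and
\begin{equation}\label{eta}
\p_t\big(\eta(t,c(t)+\cdot)\big)=v_2-(v_1-\dot c)\eta_x
\end{equation}
is bounded in $H^{5/2}(\R_+)$ by $\cP(E)$. Hence
$\frac d{dt}\|\G_t\|^2_{H^{5/2}}\le\cP(E)$. Adding these bounds to
\eqref{high}, we obtain \eqref{est1} as long as $\Om_t$ is $\delta$-admissible.

\medskip
\no Step 5: the choice of $T_0$. The depth $d(t,x)=(\eta-b)(t,c(t)+x)$ vanishes
at $x=0$, and \eqref{eta} bounds $\p_td$ in $W^{1,\infty}$. After enlarging
$\cP$, we therefore have on $\delta$-admissible domains
\[
|\p_td|\le\cP(E)\min(x,1),\qquad|\dot\om|+|\dot c|\le\cP(E).
\]
Fix this $\cP$ and set
\[
E_*=\frac{\max(1,\sigma)E(0)+1}{\min(1,\sigma)},\qquad T_*=\frac{\delta}{\cP(E_*)}.
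\]
Let $[0,t_*]\subset[0,T_0]$ be the largest interval on which $\Om_t$ is
$\delta$-admissible and $\int_0^t\cP(E)\le\delta$. On it $E\le E_*$, by
\eqref{est1}. If $t_*<T_0$, then $\int_0^{t_*}\cP(E)<\delta$. As $\Om_0$ is
$2\delta$-admissible, $\Om_{t_*}$ is then $\delta'$-admissible for some
$\delta'>\delta$. By continuity the interval can be enlarged, which is a
contradiction. So $t_*=T_0$, and \eqref{est1} holds on $[0,T_0]$.

Inequality \eqref{est2} follows with
$C_0=\max(1,\sigma)\big(\max(1,\sigma^{-1})+\beta_c\sigma^{-2}\big)$, after
multiplying $\cP$ by $C_0$. Adding $C_0E(0)/T_0$ to $\cP$ gives the last
assertion. This proves Theorem \ref{main}.
\ef

\end{document}
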